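\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\dqbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\Frob}{\mathsf{Frob}}
\newcommand{\arm}{\mathsf{arm}}
\newcommand{\leg}{\mathsf{leg}}
\newcommand{\ml}{\mathsf{ml}}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\negl}{\mathsf{neg}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{Crossing Steps and Rational Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

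\begin{abstract}
Armstrong, Loehr, and Warrington proposed combinatorial formulas for the
rational $q$-Catalan number and for the $q$-binomial coefficient, and they
proved that the two formulas are equivalent when the parameters $a,b$ are
coprime. We give a short proof of their theorem. Comparing the inversions of
two sequences shows that their arm-leg statistic is the number of negative
levels of a lattice path plus a quantity that cyclic shifts visibly
preserve. The theorem follows at once. We also give a brief self-contained
derivation of their three formulas for the Frobenius characteristic of the
module of $(a,b)$-parking functions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview of Cyclic Shifts}
\label{subsec:overview}

This paper simplifies a $q$-analogue of a familiar counting argument. When
$a$ and $b$ are coprime, the lattice paths in an $a\times b$ rectangle fall
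into classes of size $a+b$ under cyclic shifts, and each class contains one
rational Dyck path (see Bizley~\cite{bizley}). Armstrong, Loehr, and
Warrington~\cite[Thm.~10]{ALW} refined this by giving each path a weight so
that every class contributes $[a+b]_q$ times the weight of its Dyck path. It
follows that their conjectured formulas for rational $q$-Catalan numbers and
for $q$-binomial coefficients are equivalent.

The difficult part of the weight is a statistic $h^+$, often called $\dinv$,
which is defined through the arms and legs of cells. The proof
in~\cite[Lemmas 11--13]{ALW} rewrites $h^+$ in terms of levels and finds its
change under one shift. This takes two cases, each with its own auxiliary
bijection. An induction, again with two cases, then adds up the changes.
Iraci, Pagaria, Paolini, and Vanden Wyngaerd~\cite[\S6]{IPPV} later proved a
parallel shift rule for labeled paths ending in an east step, by means of a
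sweep process.

We replace the study of these changes by a closed formula,
\[ h^+(w)=\negl(w)+\frac{\cross(w)-(a+b-1)}{2}, \]
valid for every path $w$ in the rectangle. Here $\negl$ counts the points
below the diagonal, and $\cross$ counts pairs of steps in which one step
starts above the other and ends below it. The formula comes from moving a
single zero from one end of a sequence to the other. Its proof has no cases,
no auxiliary bijections, and no induction. For Dyck paths the formula can be
extracted from work of Ceballos, Denton, and Hanusa~\cite{CDH}, as we explain
in \S\ref{subsec:remarks}. The extension to all paths and the proof by
inversions appear to be new.

The other theorem of~\cite{ALW} computes the Frobenius characteristic of
rational parking functions. We prove it too, using Pollak's circular
argument and a description of parking functions as words of minimum sum.
That proof is shorter than the one in~\cite{ALW}, but it is only a
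streamlined form of known arguments.

\subsection{Outline of the Paper}
\label{subsec:outline}
After fixing notation below, we prove the closed formula and the equivalence
theorem in \S\ref{sec:qcat}, and we treat parking functions in
\S\ref{sec:pf}. The two sections are independent. The only outside result
used in any proof is the Cauchy identity, which is needed in \S\ref{sec:pf}.
Numbered references to~\cite{ALW} follow its March 2014 arXiv version.

\subsection{Notation for Paths and Partitions}
\label{subsec:notation-paths}

Throughout, $a$ and $b$ are coprime positive integers and $n=a+b$. Let
$\R(a,b)$ be the set of words $w=w_1\cdots w_n$ with $a$ letters $N$ and $b$
letters $E$, drawn as paths of north and east steps from $(0,0)$ to $(b,a)$.
The point $(x,y)$ has \textbf{level} $by-ax$. Let $l_i$ be the level reached
after $i$ steps. Thus $l_0=l_n=0$, a north step adds $b$, and an east step
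subtracts $a$. Put $\ml(w)=\min_i l_i$. The \textbf{Dyck paths} are those
with $\ml(w)=0$, and they form the set $\D(a,b)$.

We identify $w$ with the partition whose diagram is the part of the rectangle
above $w$. A \textbf{cell} $c$ of this partition is specified by the east
step below it and the north step to its right, that is, by a pair $i<j$ with
$w_i=E$ and $w_j=N$. Its \textbf{arm} and \textbf{leg} are, respectively, the
numbers of $E$'s and of $N$'s strictly between positions $i$ and $j$. Let
$|w|$ be the number of cells, and define
\begin{align*}
 h^+(w)&=\#\{c: -a< a\cdot\arm(c)-b\cdot\leg(c)\leq b\},\\
 h^-(w)&=\#\{c: -a\leq a\cdot\arm(c)-b\cdot\leg(c)< b\}.
\end{align*}

\subsection{Notation for $q$-Analogues and Symmetric Functions}
\label{subsec:notation-q}

We write $[k]_q=1+q+\cdots+q^{k-1}$ and $[k]!_q=[1]_q\cdots[k]_q$, and we set
\[ \dqbin{a+b}{a,b}=\frac{[a+b]!_q}{[a]!_q\,[b]!_q},\qquad
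   \Cat_{a,b}(q)=\frac{1}{[a+b]_q}\dqbin{a+b}{a,b}. \]
A partition $\lambda$ has $\ell(\lambda)$ parts, of which $m_i(\lambda)$
equal $i$, and $z_\lambda=\prod_i i^{m_i(\lambda)}m_i(\lambda)!$. The
symmetric functions $h_\lambda,m_\lambda,p_\lambda,s_\lambda$ are as
in~\cite{Macd}. In degree $a$, the \textbf{Cauchy
identity}~\cite[\S I.4]{Macd} reads
\begin{equation}\label{eq:cauchy}
 \sum_{\lambda\vdash a} h_\lambda(\x)m_\lambda(\y)
 =\sum_{\lambda\vdash a} \frac{p_\lambda(\x)p_\lambda(\y)}{z_\lambda}
 =\sum_{\lambda\vdash a} s_\lambda(\x)s_\lambda(\y).
\end{equation}

\section{Rational $q$-Catalan Numbers}
\label{sec:qcat}

This section states the equivalence theorem, proves the closed formula for
$h^\pm$, and deduces the theorem from it.

\subsection{The Two Combinatorial Formulas}
\label{subsec:formulas}

Conjectures 6 and 8 of~\cite{ALW} assert, respectively, that
\begin{align}
 \Cat_{a,b}(q)&=\sum_{w\in\D(a,b)}q^{|w|+h^+(w)},\label{eq:cat}\\
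 \dqbin{a+b}{a,b}&=\sum_{w\in\R(a,b)}q^{|w|+\ml(w)+h^+(w)}
   =\sum_{w\in\R(a,b)}q^{|w|+\ml(w)+h^-(w)}.\label{eq:bin}
\end{align}

\begin{theorem}[{\cite[Thm.~10]{ALW}}]\label{thm:main}
For all coprime positive integers $a,b$ and either choice of sign,
\begin{equation}\label{eq:main}
 \sum_{w\in\R(a,b)}q^{|w|+\ml(w)+h^\pm(w)}
  =[a+b]_q\sum_{w\in\D(a,b)}q^{|w|+h^+(w)}.
\end{equation}
In particular, \eqref{eq:cat} holds for the pair $a,b$ if and only
if~\eqref{eq:bin} does.
\end{theorem}

\subsection{A Closed Formula for $h^+$ and $h^-$}
\label{subsec:closed}

Step $i$ of a path starts at level $l_{i-1}$ and ends at level $l_i$. Each
step adds $b$ to the level modulo $n$, and $\gcd(b,n)=1$. So the starting
levels $l_0,\ldots,l_{n-1}$ are \emph{distinct}. The ending levels
$l_1,\ldots,l_n$ are the same $n$ numbers.

Say that two steps \textbf{cross} if one of them starts at a higher level
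than the other and ends at a lower level than the other. Let $\cross(w)$ be
the number of unordered pairs of crossing steps, and let $\negl(w)$ be the
number of negative levels of $w$.

\begin{lemma}\label{lem:closed}
For every $w\in\R(a,b)$,
\[ h^+(w)=h^-(w)=\negl(w)+\frac{\cross(w)-(n-1)}{2}. \]
\end{lemma}

\begin{proof}
Among the pairs $(i,j)$ with $1\leq i<j\leq n$, let
\[ A=\{(i,j): l_{i-1}>l_{j-1}\},\qquad B=\{(i,j): l_i>l_j\}. \]
By definition, $\cross(w)$ is the size of the symmetric difference
$A\triangle B$.

\emph{Step 1: $h^\pm(w)=|A\setminus B|$.} If $(i,j)\in A\setminus B$, then
step $i$ starts above step $j$ and ends below it. This forces $w_i=E$ and
$w_j=N$, so $(i,j)$ is a cell. For any cell $c=(i,j)$, counting the
intervening steps gives
\[ l_{i-1}-l_{j-1}=a\cdot\arm(c)-b\cdot\leg(c)+a,\qquad
   l_i-l_j=a\cdot\arm(c)-b\cdot\leg(c)-b. \]
Neither difference is zero. So $h^+$ and $h^-$ both count the cells for which
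the first is positive and the second is negative, and these are the elements
of $A\setminus B$.

\emph{Step 2: $|A|-|B|=2\,\negl(w)-(n-1)$.} The numbers $|A|$ and $|B|$ count
the inversions of
\[ (0,l_1,\ldots,l_{n-1})\qquad\text{and}\qquad(l_1,\ldots,l_{n-1},0). \]
Moving the zero from the front to the back destroys one inversion for each of
the $\negl(w)$ negative entries, and it creates one for each of the
$n-1-\negl(w)$ positive entries.

The lemma now follows from $2|A\setminus B|=|A\triangle B|+|A|-|B|$, which
holds for any finite sets.
\end{proof}

\subsection{Summing over Cyclic Shifts}
\label{subsec:orbits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ move the first step of a path to the end. This lowers both levels of
every step by $l_1$, so it preserves $\cross$ and lowers $\ml$ by $l_1$. It
also raises $|w|$ by $l_1$, since an $N$ passing all the $E$'s creates $b$
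cells and an $E$ passing all the $N$'s destroys $a$ cells. By
Lemma~\ref{lem:closed}, therefore,
\[ |w|+\ml(w)+h^\pm(w)=K+\negl(w), \]
where $K$ depends only on the orbit of $w$ under $C$.

The levels of $C^k(w)$ are the numbers $l_i-l_k$, so $\negl(C^k(w))$ counts
those of $l_0,\ldots,l_{n-1}$ that are less than $l_k$. As $k$ runs through
$0,\ldots,n-1$, this count takes each value $0,\ldots,n-1$ once. Hence the
orbit has $n$ elements and contributes $q^K[n]_q$ to the left side
of~\eqref{eq:main}. It contains exactly one Dyck path $D$, the element with
$\negl=0$, and $K=|D|+h^+(D)$. Summing over the orbits
proves~\eqref{eq:main}. The last assertion follows on dividing by $[a+b]_q$.
\end{proof}

\begin{example}
Let $(a,b)=(3,5)$ and $D=NNEENEEE$, with levels $0,5,10,7,4,9,6,3,0$. The
north steps starting at levels $0$, $5$, and $4$ cross three, four, and four
east steps, so $\cross(D)=11$. Lemma~\ref{lem:closed} gives $h^+=\negl+2$ on
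the whole orbit, in agreement with the table. The orbit contributes
$q^4[8]_q$.
\begin{center}
\begin{tabular}{ccccccc}
$w$ & partition & $|w|$ & $\ml$ & $\negl$ & $h^+$ & $|w|+\ml+h^+$\\\toprule
$NNEENEEE$ & $(2,0,0)$ & 2 & $0$ & 0 & 2 & 4\\
$NEENEEEN$ & $(5,2,0)$ & 7 & $-5$ & 3 & 5 & 7\\
$EENEEENN$ & $(5,5,2)$ & 12 & $-10$ & 7 & 9 & 11\\
$ENEEENNE$ & $(4,4,1)$ & 9 & $-7$ & 5 & 7 & 9\\
$NEEENNEE$ & $(3,3,0)$ & 6 & $-4$ & 2 & 4 & 6\\
$EEENNEEN$ & $(5,3,3)$ & 11 & $-9$ & 6 & 8 & 10\\
$EENNEENE$ & $(4,2,2)$ & 8 & $-6$ & 4 & 6 & 8\\
$ENNEENEE$ & $(3,1,1)$ & 5 & $-3$ & 1 & 3 & 5\\\bottomrule
\end{tabular}
\end{center}
\end{example}

\subsection{Remarks on Lemma~\ref{lem:closed}}
\label{subsec:remarks}

The closed formula also explains a symmetry due to Xin~\cite{xin} and to
Ceballos, Denton, and Hanusa~\cite{CDH}.

\begin{cor}
Given $D\in\D(a,b)$, let $D^*$ be the Dyck path that is a cyclic shift of the
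reversed word $D_n\cdots D_1$. Then $h^+(D^*)=h^+(D)$.
\end{cor}

\begin{proof}
Reversal turns a step from level $u$ to level $v$ into a step from $-v$ to
$-u$, so it preserves $\cross$. Cyclic shifts do as well, and both paths have
$\negl=0$.
\end{proof}

\begin{remark}
Several ingredients above have earlier sources. The passage from arms and
legs to levels in Step~1 is a form of~\cite[Lemma~11]{ALW}, and Hicks and
Leven~\cite[Thm.~1]{HL} give a geometric version for Dyck paths. The
invariance of $|w|+\ml(w)$ is noted in~\cite{ALW}. The fact that $\negl$
takes every value once on an orbit is Spitzer's lemma~\cite{spitzer}. The
difference between the inversion numbers of the two rows of a two-line array
was used, for another purpose, by Foata and Han~\cite{FH}.
\end{remark}

\begin{remark}
The closest earlier result that we know is~\cite[Thm.~3.19]{CDH}. For a Dyck
path, the north-east pairs of steps that do not cross are the ``skew
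inversions'' and ``flip skew inversions'' of that paper. Each kind is shown
there, using core partitions and row length fillings, to be counted by the
skew length $\mathsf{sl}$. Hence $\cross=ab-2\,\mathsf{sl}$. Together with
the known relation $h^++\mathsf{sl}=(a-1)(b-1)/2$, this is the case $\negl=0$
of Lemma~\ref{lem:closed}. Huang~\cite{huang} gives a different quadratic
expression for $h^+$ on Dyck paths. Theorem~\ref{thm:main} depends on the
term $\negl$, which vanishes in these settings.
\end{remark}

\begin{remark}
Formula~\eqref{eq:cat} is now known as a consequence of Mellit's rational
shuffle theorem~\cite{mellit}; see~\cite{armstrong} for the history.
Theorem~\ref{thm:main} then yields~\eqref{eq:bin} for coprime $a,b$. We have
not used or reproved that much deeper result.
\end{remark}

\section{Rational Parking Functions}
\label{sec:pf}

This section computes the character of the parking function module by
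comparing it with the module of all words of length $a$ on $b$ letters.

\subsection{Parking Functions as Words}
\label{subsec:words}

An \textbf{$(a,b)$-parking function} is a path in $\D(a,b)$ whose north steps
carry the labels $1,\ldots,a$, increasing up each column. The group $S_a$
permutes the labels and then sorts each column. Let $\PF_{a,b}$ denote this
set and its permutation module.

Put $W=\{0,\ldots,b-1\}^a$. Given a labeled path that ends with an east step,
as every Dyck path does, let $c_i$ be the $x$-coordinate of the north step
labeled $i$. This identifies such labeled paths with words $c\in W$, and $S_a$
acts by permuting positions. For $0\leq k<b$, the lowest point of the path on
the line $x=k$ has level
\[ L_k(c)=b\cdot\#\{i:c_i<k\}-ak. \]
So $c$ is a parking function if and only if $L_k(c)\geq0$ for all such $k$.

\subsection{Frobenius Characteristic of $\PF_{a,b}$}
\label{subsec:frob}

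If a permutation of cycle type $\lambda$ fixes $\chi(\lambda)$ parking
functions, then by definition
$\Frob(\PF_{a,b})=\sum_{\lambda\vdash a}\chi(\lambda)p_\lambda(\x)/z_\lambda$.

\begin{theorem}[{\cite[Thm.~3]{ALW}}]\label{thm:frob}
For all coprime positive integers $a,b$,
\begin{align*}
 \Frob(\PF_{a,b})
 &=\sum_{\lambda\vdash a}b^{\ell(\lambda)-1}\frac{p_\lambda(\x)}{z_\lambda}
  =\sum_{\lambda\vdash a}\frac{s_\lambda(1^b)}{b}\,s_\lambda(\x)\\
 &=\sum_{\lambda\vdash a}\frac1b
   \binom{b}{b-\ell(\lambda),m_1(\lambda),\ldots,m_a(\lambda)}h_\lambda(\x),
\end{align*}
where the multinomial coefficient is zero if $\ell(\lambda)>b$.
\end{theorem}

\begin{proof}
For $0\leq k<b$, let $c^{(k)}\in W$ be obtained by subtracting $k$ from every
entry of $c$ modulo $b$. The sets $\{c^{(0)},\ldots,c^{(b-1)}\}$ partition $W$
into classes. Exactly the entries less than $k$ wrap around, so
\[ \sum_i c^{(k)}_i=\sum_i c_i+L_k(c). \]
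Thus \emph{a word is a parking function if and only if it has the smallest
sum in its class}. The $b$ sums are distinct because $L_k(c)\equiv-ak\pmod b$,
so each class has $b$ words and exactly one parking function. The maps
$c\mapsto c^{(k)}$ commute with $S_a$, so $W$ is a disjoint union of $b$
copies of $\PF_{a,b}$.

A permutation of cycle type $\lambda$ fixes the $b^{\ell(\lambda)}$ words that
are constant on its cycles. Hence $\chi(\lambda)=b^{\ell(\lambda)-1}$, which
is the first formula. For the other two, put $\y=1^b$ in~\eqref{eq:cauchy}
and divide by $b$. Indeed, $p_\lambda(1^b)=b^{\ell(\lambda)}$, while
$m_\lambda(1^b)$ counts the rearrangements of $\lambda$ padded with zeros to
length $b$, and so equals the displayed multinomial coefficient.
\end{proof}

\begin{remark}
Adding a constant to all entries is Pollak's idea (see~\cite{FR}). It is
applied to the classical Frobenius characteristic by Dotsenko~\cite{dotsenko},
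and to rational parking functions by Bodnar~\cite{bodnar} and by Konvalinka
and Tewari~\cite{KT}, among others. Our only change is to obtain the required
cycle lemma by minimizing the sum of the entries. That sum is the number of
cells above the path, so this is again the invariance of $|w|+\ml(w)$.
\end{remark}

Conjecture~8 of~\cite{ALW} is also stated for $\gcd(a,b)>1$. Levels can then
repeat, and the factorization~\eqref{eq:main} already fails for $a=b=2$ at
$q=1$. See Qiu and Zhang~\cite{QZ} for recent work on labeled paths in such
rectangles.

\begin{question}
Can the comparison of inversions in Lemma~\ref{lem:closed}, with ties taken
into account, lead to an elementary proof of~\eqref{eq:bin} for all $a$ and
$b$?
\end{question}

\begin{thebibliography}{99}

\bibitem{armstrong} Drew Armstrong, ``Lattice points and rational
$q$-Catalan numbers,'' \texttt{arXiv:2403.06318}.

\bibitem{ALW} Drew Armstrong, Nicholas A. Loehr, and Gregory S. Warrington,
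``Rational parking functions and Catalan numbers,'' \emph{Ann. Comb.}
\textbf{20} (2016), 21--58; \texttt{arXiv:1403.1845}.

\bibitem{bizley} M. T. L. Bizley, ``Derivation of a new formula for the number
of minimal lattice paths from $(0,0)$ to $(km,kn)$\,\ldots,''
\emph{J. Inst. Actuar.} \textbf{80} (1954), 55--62.

\bibitem{bodnar} Michelle Bodnar, ``Rational noncrossing partitions for all
coprime pairs,'' \texttt{arXiv:1701.07198}.

\bibitem{CDH} Cesar Ceballos, Tom Denton, and Christopher R. H. Hanusa,
``Combinatorics of the zeta map on rational Dyck paths,''
\texttt{arXiv:1504.06383}.

\bibitem{dotsenko} Vladimir Dotsenko, ``A remark on Frobenius characters for
set representations of symmetric groups,'' \texttt{arXiv:0802.1340}.

\bibitem{FH} Dominique Foata and Guo-Niu Han, ``A basis for the right quantum
algebra and the `$1=q$' principle,'' \emph{J. Algebraic Combin.} \textbf{27}
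(2008), 163--172.

\bibitem{FR} Dominique Foata and John Riordan, ``Mappings of acyclic and
parking functions,'' \emph{Aequationes Math.} \textbf{10} (1974), 10--22.

\bibitem{HL} Angela Hicks and Emily Leven, ``A simpler formula for the number
of diagonal inversions of an $(m,n)$-parking function and a returning
fermionic formula,'' \texttt{arXiv:1404.4889}.

\bibitem{huang} Yifeng Huang, ``A quadratic form generalization of rational
dinv,'' with an appendix by Kenny Lau, \texttt{arXiv:2604.13238}.

\bibitem{IPPV} Alessandro Iraci, Roberto Pagaria, Giovanni Paolini, and Anna
Vanden Wyngaerd, ``Rectangular analogues of the square paths conjecture and
the univariate Delta conjecture,'' \texttt{arXiv:2206.00131}.

\bibitem{KT} Matja\v{z} Konvalinka and Vasu Tewari, ``Some natural extensions
of the parking space,'' \texttt{arXiv:2003.04134}.

\bibitem{Macd} Ian Macdonald, \emph{Symmetric Functions and Hall Polynomials},
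2nd ed., Oxford University Press, 1995.

\bibitem{mellit} Anton Mellit, ``Toric braids and $(m,n)$-parking
functions,'' \emph{Duke Math. J.} \textbf{170} (2021), 4123--4169.

\bibitem{QZ} Dun Qiu and Minhao Zhang, ``The $(km,kn)$-square paths
theorem,'' \texttt{arXiv:2610.16353}.

\bibitem{spitzer} Frank Spitzer, ``A combinatorial lemma and its application
to probability theory,'' \emph{Trans. Amer. Math. Soc.} \textbf{82} (1956),
323--339.

\bibitem{xin} Guoce Xin, ``Rank complement of rational Dyck paths and
conjugation of $(m,n)$-core partitions,'' \texttt{arXiv:1504.02075}.

\end{thebibliography}
\end{document}
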